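\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\begin{document}
\noindent{\LARGE\bfseries Externally driven Ising models in any dimension: a sharp bound on the penetration length}\\[\baselineskip]
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Kinetic Ising models with nonuniform couplings and fields, driven
at a boundary, are studied in arbitrary dimension. It is proved that the
linear response at a frequency $\omega>0$ is an evanescent wave at every
temperature, including the critical point and the ordered phase. An explicit
lower bound on its decay rate is found. For the uniform chain the bound is
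attained, at all temperatures and frequencies. On hypercubic lattices it gives
a penetration length asymptotically at most $2/\sqrt{\omega}$ at low
frequencies and $1/\ln\omega$ at high frequencies, whatever the couplings, the
fields and the dimension. The response to a weak pulse is shown to spread at
most diffusively. The same bound on the decay rate is then established for
periodic drives of arbitrary amplitude, under a logarithmic Sobolev
inequality. This covers ferromagnets in any dimension at all temperatures
above the critical one, and all chains with bounded couplings and fields.
\end{abstract}
\newpage
\section{Introduction}
The spin flip dynamics of Glauber \cite{RG} is a standard setting for the
study of relaxation and response. On a chain with no bulk field, the
expectation values of the spins obey closed linear equations. In \cite{AAK},
this was used to solve a semi-infinite chain whose boundary spin oscillates
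with a frequency $\omega$. The oscillation was found to enter the chain as an
evanescent wave, and its decay length was calculated, together with the total
magnetization. The equations cease to be closed when a bulk field is present
or the dimension exceeds one. Work on periodically driven models beyond this
solvable case has largely relied on simulations and approximations. For
example, lattices with surfaces in an oscillating field were simulated in
\cite{PP} and treated by mean field theory in \cite{RB}, and approximate
periodic states were constructed in \cite{BM}.

Some general results do limit the range of a perturbation. At any temperature
a disturbance travels with a bounded speed \cite{Mar}. If the dynamics relaxes
rapidly, local observables are stable against perturbations of the rates, and
distant perturbations have little effect \cite{Mar,CLMP}. In \cite{GH} it was
proved that the correlation length of a frustration-free Hamiltonian is at
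most of the order of the inverse square root of its gap. This was applied to
the Glauber dynamics in \cite{MSW}, to show that the dynamical critical
exponent is at least two. The decay lengths obtained in these works do not
involve a driving frequency, and they diverge when the gap closes. So they do
not tell whether the wave is still evanescent at or below the critical
temperature, or how its decay length depends on $\omega$.

Here these questions are answered, without closed equations for the
expectation values. It is shown that the amplitude of the linear response at a
depth $n$ is at most $\exp(-\kappa\,n)$, up to a factor linear in $n$, where
\begin{equation}\label{kappa}
\cosh\kappa=\frac{\sqrt{m^2+\omega^2}+\sqrt{(m+4\,g)^2+\omega^2}}{4\,g},
\qquad\kappa>0.
\end{equation}
The constants $g$ and $m$ come from a two-spin calculation. On a hypercubic
lattice, $g=2$ and $m=0$ can always be used. For the uniform chain,
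(\ref{kappa}) gives precisely the decay rate found in \cite{AAK}, which is thus
the case of equality in an inequality valid for all Ising models. For
ferromagnets above the critical temperature, the same exponential bound is
obtained for drives of any strength, acting on any set of sites. To our
knowledge both bounds are new.

The proofs use an operator acting on the gradients of observables, an idea due
to Helffer and Sj\"ostrand \cite{HS} for continuous spins. Related identities
for jump processes were given in \cite{BCDP}. The operator needed here is the
Bochner operator of Leake and Li \cite{LL}, who used it to bound gaps and
static correlations. See also \cite{Wang}, and the criterion of Guo and Zhang
described in both papers. It is combined with exponential weights, as in
\cite{CT,Dav}. The point is that this operator is nonnegative and has bounded
hopping terms at \emph{every} temperature, which is enough at a nonzero
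frequency. Strong drives need a further estimate, on the R\'enyi divergences
of nested regions. It is modeled on the relative entropy method of \cite{HoS}.

Section 2 sets up the model and the operator on gradients. In section 3, the
responses to a weak pulse and to a weak harmonic field are bounded, the bound
is shown to be sharp, and the total magnetization at high frequencies is
found. Drives of arbitrary amplitude are treated after that. Section 4
contains the concluding remarks.

\section{Ising model with nonuniform couplings on an arbitrary lattice}
Let $V$ be a finite set of sites, carrying spins $s_x=\pm1$. The equilibrium
probability of a configuration $s$ is
\begin{equation}\label{gibbs}
p(s)\propto\exp\Big(\sum_{\{x,y\}}K_{xy}\,s_x\,s_y+\sum_x B_x\,s_x\Big).
\end{equation}
The couplings $K_{xy}$ and the fields $B_x$ are arbitrary real numbers, which
include the inverse temperature. Two sites are neighbors if $K_{xy}\neq0$. In
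the time unit of \cite{AAK}, the spin at $x$ flips with the rate
\begin{equation}\label{rate}
w_x=1-s_x\,\tanh h_x,\qquad h_x:=B_x+\sum_y K_{xy}\,s_y.
\end{equation}
Expectation values in equilibrium and at the time $t$ are written
$\langle F\rangle$ and $\langle F\rangle_t$, respectively. The complex
functions of $s$ form a Hilbert space with
$(F,G):=\langle\bar F\,G\rangle$. Let $s^x$ be $s$ with the spin at $x$
reversed, and put
\begin{equation}
(\delta_xF)(s):=F(s)-F(s^x),\qquad Q_x:=\tfrac12\,w_x\,\delta_x.
\end{equation}
The undriven evolution is then
\begin{equation}\label{evol}
\frac{\rd}{\rd t}\langle F\rangle_t=-\langle H\,F\rangle_t,\qquad
H:=2\sum_x Q_x.
\end{equation}
The operator $(1-Q_x)$ is the conditional expectation given all spins other
than $s_x$. Hence $Q_x$ is an orthogonal projection, and its kernel consists
of the functions which do not depend on $s_x$.

To multiply two of these projections, take $x\neq y$ and freeze the remaining
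spins. This leaves two spins with the coupling $K_{xy}$ in some effective
fields $B'_x$ and $B'_y$, and a four-dimensional space of functions. In that
space, let $e_x$ and $e_y$ be the two spins, shifted and scaled to zero mean
and unit variance. Their correlation is found from the four Boltzmann weights:
\begin{equation}\label{corr}
(e_x,e_y)=\frac{\sinh(2K_{xy})}
{\sqrt{[\cosh(2K_{xy})+\cosh(2B'_x)]\,[\cosh(2K_{xy})+\cosh(2B'_y)]}}.
\end{equation}
Let $R_{xy}=R_{yx}$ be the projection on the line orthogonal to $1$, $e_x$ and
$e_y$. The kernel of $Q_x$ is spanned by $1$ and $e_y$. So $(Q_x-R_{xy})$
projects on the line which lies in the plane of $e_x$ and $e_y$ and is
orthogonal to $e_y$. The same holds with $x$ and $y$ exchanged, and the cosine
of the angle between these two lines is $|(e_x,e_y)|$. Taking the direct sum
over the frozen spins, one obtains
\begin{equation}\label{QQ}
Q_x\,Q_y=R_{xy}+C_{xy},\quad R_{xy}=Q_xR_{xy}=R_{xy}Q_x,\quad
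C_{xy}=Q_xC_{xy}Q_y=C_{yx}^\dagger,
\end{equation}
with
\begin{equation}\label{c}
c_{xy}:=\|C_{xy}\|=\max|(e_x,e_y)|\leq\tanh|K_{xy}|.
\end{equation}
The maximum is over the frozen spins. In particular, $C_{xy}$ vanishes unless
$x$ and $y$ are neighbors.

Now consider the families $v=(v_x)$ of functions satisfying $Q_xv_x=v_x$, with
$\|v\|^2:=\sum_x\|v_x\|^2$. The gradient of $F$ is the family
$\nabla F:=(Q_xF)$, so that $H=2\,\nabla^\dagger\nabla$. Apart from a factor
of two, the operator of \cite{LL} is
\begin{equation}\label{L}
(\cL\,v)_x:=2\,v_x+2\sum_{y\neq x}(R_{xy}\,v_x+C_{xy}\,v_y).
\end{equation}
By (\ref{QQ}), it is Hermitian and satisfies
\begin{align}\label{inter}
\cL\,\nabla&=\nabla\,H,\\ \label{pos}
(v,\cL\,v)&=2\,\Big\|\sum_xv_x\Big\|^2+2\sum_{\{x,y\}}\|R_{xy}\,(v_x-v_y)\|^2.
\end{align}
In (\ref{pos}) the last sum runs over all unordered pairs, and
$(v_x,C_{xy}v_y)=(v_x,v_y)-(v_x,R_{xy}v_y)$ has been used. So $\cL\geq0$.
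Dropping the nonnegative terms $R_{xy}$ in (\ref{L}), one also has
$(v,\cL v)\geq2\|v\|^2-2\sum_{x\neq y}c_{xy}\|v_x\|\|v_y\|$. Therefore
$\cL\geq m$, for any $m$ with
\begin{equation}\label{m}
0\leq m\leq\max\Big(0,\;2-2\max_x\sum_{y\neq x}c_{xy}\Big).
\end{equation}

Nothing changes in (\ref{L}) through (\ref{m}) if the site indices are
restricted to a subset $\Lambda$ of $V$, while the projections are kept the
same. The resulting operators are denoted by $H_\Lambda$, $\nabla_\Lambda$ and
$\cL_\Lambda$, and $\cL_\Lambda\geq m$ holds with the same $m$.

\section{Time varying boundary conditions on a layered lattice}
Assign to each site an integer depth $\phi(x)$, such that the depths of
neighbors differ by at most one. The graph distance from the boundary is an
example. Let $g$ be any positive number not less than the operator norm of the
matrix whose $(x,y)$ element is $2\,c_{xy}$ for $\phi(x)=\phi(y)+1$, and zero
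otherwise. If no site has more than $\Delta$ neighbors, $g=2\Delta$ is allowed.

By a hypercubic lattice is meant any finite subset of $\mathbb{Z}^d$ with
nearest neighbor couplings. There $\phi$ is taken to be one of the
coordinates, up to a sign and a shift. The above matrix then has at most one
nonzero element in each row and each column, so that it suffices to have
\begin{equation}\label{g}
g\geq2\max c_{xy}.
\end{equation}
By (\ref{c}), both $g=2\max\tanh|K_{xy}|$ and $g=2$ satisfy this.

The operator $\cL$ is of the form $(\cD+\cJ+\cJ^\dagger)$, where $\cD$
preserves the depth and $\cJ$ raises it by one. Only the terms $C_{xy}$
contribute to $\cJ$, so $\|\cJ\|\leq g$. Regarding $\phi$ as the operator which
multiplies $v_x$ by $\phi(x)$, define
\begin{equation}
\cL(a):=\ee^{a\,\phi}\,\cL\,\ee^{-a\,\phi}=\cD+\ee^a\cJ+\ee^{-a}\cJ^\dagger.
\end{equation}
Take a unit vector $v$, and write $(v,\cJ v)=\tau\,\ee^{\ri\theta}$ with
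$0\leq\tau\leq g$. For imaginary $a$, the operator $\cL(a)$ is unitarily
equivalent to $\cL$, hence not less than $m$. Choosing
$\ee^a=-\ee^{-\ri\theta}$ gives $(v,\cD v)\geq m+2\,\tau$. So for real $a$,
\begin{equation}\label{range}
\lambda:=(v,\cL(a)\,v)=\xi+m+2\,\tau\,[1+\cosh(a+\ri\,\theta)],\qquad\xi\geq0.
\end{equation}
Next, suppose that $v$ is supported on the sites with $\phi\leq0$, and $v'$ on
those with $\phi\geq n$. For $a\geq0$, and $f$ an exponential or a resolvent,
\begin{equation}\label{weight}
|(v',f(\cL)\,v)|=|(\ee^{-a\phi}v',f[\cL(a)]\,\ee^{a\phi}v)|
\leq\ee^{-a\,n}\,\|f[\cL(a)]\|\,\|v'\|\,\|v\|.
\end{equation}
Both (\ref{range}) and (\ref{weight}) hold for $\cL_\Lambda$ too.

\subsection{Lattice with arbitrary couplings: the transient response to a
weak field}
Let $B_y$ be replaced by $[B_y+\epsilon\,b_y(t)]$, where $b_y$ vanishes for
$\phi(y)>0$, and put $U:=\sum_yb_y\,s_y$. Write the distribution as
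$p\,[1+\epsilon\,\rho'+O(\epsilon^2)]$. The instantaneous rates leave invariant
the instantaneous Gibbs distribution, for which $\rho'=U-\langle U\rangle$.
This fixes the source term of the linearized master equation:
\begin{equation}\label{lin}
\frac{\rd\rho'}{\rd t}=-H\,\rho'+H\,U.
\end{equation}
For a pulse $b_y(t)=b_y\,\delta(t)$ applied to the equilibrium state, the
change of $\langle s_x\rangle_t$ to first order is thus
$\epsilon\,\psi_x(t)$, where
\begin{equation}\label{psi}
\psi_x(t)=(s_x,H\,\ee^{-tH}\,U)=2\,(\nabla s_x,\ee^{-t\cL}\,\nabla U).
\end{equation}
Here $U$ is built from the constants $b_y$, and (\ref{inter}) has been used.
The response to any other weak field is a superposition of such terms.

The gradient $\nabla s_x$ is supported at $x$ and has a norm not exceeding one.
So $\|\nabla\sum_xf_xs_x\|\leq|f|$ for any coefficients $f_x$, where $|f|$ is
the Euclidean norm. From (\ref{range}),
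$\re\,\lambda\geq m-2\,g\,(\cosh a-1)$. Differentiating
$\|\ee^{-t\cL(a)}v\|^2$ with respect to $t$ then gives
\begin{equation}
\|\ee^{-t\cL(a)}\|\leq\exp\{-[m-2\,g\,(\cosh a-1)]\,t\}.
\end{equation}
Use (\ref{weight}) with $v=\nabla U$ and $v'=\nabla\sum_xf_xs_x$, and maximize
over the unit vectors $f$ supported on $\phi\geq n$. The result is that for
every $a\geq0$,
\begin{equation}\label{time}
\Big[\sum_{\phi(x)\geq n}|\psi_x(t)|^2\Big]^{1/2}\leq
2\,|b|\,\exp[-m\,t-a\,n+2\,g\,t\,(\cosh a-1)].
\end{equation}
Since $\cosh a-1\leq a^2$ for $0\leq a\leq1$, the choice $a=n/(4\,g\,t)$ yields
\begin{equation}\label{gauss}
\Big[\sum_{\phi(x)\geq n}|\psi_x(t)|^2\Big]^{1/2}\leq
2\,|b|\,\exp\Big(-m\,t-\frac{n^2}{8\,g\,t}\Big),\qquad0\leq n\leq4\,g\,t.
\end{equation}
So at any temperature, the response is confined to a depth of order
$\sqrt{t}$. The bounded speed of propagation would only give a depth of order
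$t$.

The scaling found in \cite{GH} is contained in (\ref{time}). If $E$ is the gap
of $H$, the left-hand side of (\ref{time}) is also at most
$2\,|b|\,\ee^{-Et}$. Take the geometric mean of the two bounds, with
$\cosh a=1+E/(4g)$, and integrate over $t$. This bounds the static covariance
of $s_x$ and $U$ by $(8\,|b|/E)\,\ee^{-an/2}$, where $a$ is of order
$\sqrt{E}$ for small $E$.

\subsection{Lattice with arbitrary couplings: the response to a weak
harmonic field}
Now let $b_y(t)=\re(b_y\,\ee^{-\ri\omega t})$, with $\omega>0$. At large times,
the first order change of $\langle s_x\rangle_t$ is
$\epsilon\,\re(\sigma_x\,\ee^{-\ri\omega t})$, where by (\ref{lin})
\begin{equation}\label{sigma}
\sigma_x=(s_x,H\,(H-\ri\,\omega)^{-1}U)
=2\,(\nabla s_x,(\cL-\ri\,\omega)^{-1}\nabla U).
\end{equation}
One therefore needs the distance between $\ri\,\omega$ and the numbers
$\lambda$ of (\ref{range}). Define
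\begin{equation}
W(\zeta):=|\zeta-m|+|\zeta-m-4\,g|,
\end{equation}
the level curves of which are ellipses. Equation (\ref{kappa}) says that
$W(\ri\omega)=4\,g\cosh\kappa$. As $\xi$ and $m$ are nonnegative,
\begin{equation}
W(\ri\,\omega-\xi)\geq4\,g\,\cosh\kappa.
\end{equation}
On the other hand, the identity $|\cosh(a+\ri\theta)\pm1|=\cosh a\pm\cos\theta$
gives
\begin{align}
W(\lambda-\xi)&\leq|\lambda-\xi-m|+|\lambda-\xi-m-4\,\tau|+4\,(g-\tau)\nonumber\\
&=4\,\tau\,\cosh a+4\,(g-\tau)\leq4\,g\,\cosh a.
\end{align}
Since $|W(\zeta)-W(\zeta')|\leq2\,|\zeta-\zeta'|$, it follows that
$|\lambda-\ri\omega|\geq2\,g\,(\cosh\kappa-\cosh a)$. For a unit vector,
$\|[\cL(a)-\ri\omega]\,v\|\geq|\lambda-\ri\omega|$. Hence
\begin{equation}\label{res}
\|[\cL(a)-\ri\,\omega]^{-1}\|\leq\frac{1}{2\,g\,(\cosh\kappa-\cosh a)},
\qquad0\leq a<\kappa,
\end{equation}
and the same is true for $\cL_\Lambda$. For $n\geq0$, choose
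$a=\kappa-\kappa/(1+\kappa\,n)$. Using
$\cosh\kappa-\cosh a\geq\kappa\,(\kappa-a)/2$, one has
\begin{equation}\label{opt}
\frac{\ee^{-a\,n}}{\cosh\kappa-\cosh a}\leq
\frac{2\,\ee}{\kappa^2}\,(1+\kappa\,n)\,\ee^{-\kappa\,n}.
\end{equation}
Inserting these in (\ref{weight}), as was done for (\ref{time}), one reaches
the first main result. \emph{For any lattice, any couplings and fields, any
$\omega>0$ and any $n\geq0$,}
\begin{equation}\label{main1}
\Big[\sum_{\phi(x)\geq n}|\sigma_x|^2\Big]^{1/2}\leq
\frac{2\,\ee}{g\,\kappa^2}\,(1+\kappa\,n)\,\ee^{-\kappa\,n}\,|b|,
\end{equation}
\emph{with $\kappa$ given by (\ref{kappa}).} The size of the lattice does not
enter. For a slab with equal layers, driven on a whole face, (\ref{main1})
compares the root mean square amplitude in the layer $n$ with that of the
drive, uniformly in the area of the face.

The penetration length is thus at most $1/\kappa$. The limiting forms of
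(\ref{kappa}) are
\begin{equation}\label{asym}
\kappa\simeq\begin{cases}
\sqrt{\omega/(2\,g)},&m=0,\ \omega\ll g,\\
\ln(\omega/g),&\omega\gg g+m.
\end{cases}
\end{equation}
In particular, on every hypercubic lattice (\ref{main1}) holds with $g=2$ and
\begin{equation}\label{univ}
\cosh\kappa=\frac{\omega+\sqrt{\omega^2+64}}{8},
\end{equation}
which contains no parameter of the model.

To see that (\ref{kappa}) cannot be improved, take a chain with the sites
$1$ to $L$, a uniform coupling $K>0$, the end fields $B_1=B_L=K$, and no other
fields. Put $\gamma:=\tanh(2K)$. For a pair of neighbors, the effective fields
in (\ref{corr}) are $\pm K$, so that $c_{j,j+1}=\gamma/2$. One can then take
\begin{equation}\label{chain}
g=\gamma,\qquad m=2-2\,\gamma.
\end{equation}
If the site $1$ is driven, the closed equations for the expectation values
give
\begin{equation}
(2-\ri\,\omega)\,\sigma_j-\gamma\,(\sigma_{j-1}+\sigma_{j+1})=
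2\,b_1\,\langle\cosh^{-2}h_1\rangle\,\delta_{j1},\qquad\sigma_0=\sigma_{L+1}=0.
\end{equation}
As $L\to\infty$, the solution for $j\geq1$ tends to a nonzero multiple of $z^j$,
where $|z|<1$ and $z+z^{-1}=(2-\ri\omega)/\gamma$. This is the wave of
\cite{AAK}. One has
\begin{equation}
2\,\gamma\,(|z|+|z|^{-1})=\gamma\,|z+z^{-1}-2|+\gamma\,|z+z^{-1}+2|
=W(\ri\,\omega),
\end{equation}
which means that $|z|=\ee^{-\kappa}$. \emph{So the exponent in (\ref{main1}) is
attained by the uniform chain, for all $K$ and $\omega$.} Parallel uncoupled
chains attain it in any dimension. As $K\to\infty$, the decay rate of the
chain tends to (\ref{univ}) with $\omega$ replaced by $2\,\omega$. Hence even
the parameter-free bound (\ref{univ}) is optimal up to a factor of two in the
frequency.

The total magnetization can be treated in the same way. Consider a hypercubic
lattice with the layers $\phi=0,1,\dots$, each having at most $N$ sites, and
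let $b_y=1$ on the layer $0$. Insert
\begin{equation}
(\cL-\ri\,\omega)^{-1}=\frac{1}{-\ri\,\omega}\,[1-(\cL-\ri\,\omega)^{-1}\cL]
\end{equation}
in (\ref{sigma}). The function $Q_ys_y=s_y-\tanh h_y$ has the squared norm
$\langle\cosh^{-2}h_y\rangle$, and is annihilated by $R_{yx}$ unless $x$ is a
neighbor of $y$. So by (\ref{L}), $\cL\,\nabla U$ is supported on $\phi\leq1$
and its norm is at most $(2+8\,d)\sqrt{N}$. With $g=2$, $m=0$ and $a=1$, the
right-hand side of (\ref{res}) is at most $2/\omega$ for $\omega\geq13$.
Applying (\ref{weight}) to each layer and summing, one finds for
$M:=\sum_x\sigma_x$,
\begin{equation}\label{mag}
\Big|M-\frac{2}{-\ri\,\omega}\sum_{\phi(y)=0}\langle\cosh^{-2}h_y\rangle\Big|
\leq\frac{24\,(1+4\,d)\,N}{\omega^2},\qquad\omega\geq13.
\end{equation}
At high frequencies the induced magnetization therefore follows the time
integral of the drive, as it does for the chain \cite{AAK}. The error bound is
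independent of the thickness and of the temperature, even where the static
susceptibility diverges.

\subsection{Hypercubic lattice with a strong periodic drive: the distance
from equilibrium}
From here on the lattice is hypercubic, and the spins in a set $S$ are
controlled externally. The manner of control is not specified. It is only
required that the state be periodic in time, with a period $P$, and that
(\ref{evol}) hold, in its time-integrated form, for every $F$ which does not
depend on the spins in $S$. This includes prescribed boundary spins, as in
\cite{AAK}, and boundary fields of any strength and wave form.

Two assumptions are made on the equilibrium model. The first is that
$|h_x|\leq h$ for all sites and configurations. With $w:=1-\tanh h$, this gives
\begin{equation}\label{w}
w\leq w_x\leq2,\qquad1+\frac{p(s^x)}{p(s)}\leq\frac{2}{w}.
\end{equation}
The second is a logarithmic Sobolev inequality: there is an $\alpha>0$ such
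that for every $\Lambda\subseteq V$, every configuration $\eta$ outside
$\Lambda$, and every real $F$,
\begin{equation}\label{ls}
\alpha\,\Ent(F^2|\eta)\leq\sum_{y\in\Lambda}\langle(\delta_yF)^2|\eta\rangle.
\end{equation}
Here $\langle\,\cdot\,|\eta\rangle$ is the conditional expectation, and
$\Ent(G|\eta):=\langle G\ln G|\eta\rangle-
\langle G|\eta\rangle\ln\langle G|\eta\rangle$.

For ferromagnets, (\ref{ls}) is known. By the main theorem of \cite{BD}, a
model with $0\leq K_{xy}\leq K$ on a finite subset of $\mathbb{Z}^d$, in
arbitrary fields, satisfies the unconditioned inequality with
\begin{equation}
\alpha^{-1}=\tfrac12+4\,d\,K\,\exp(8\,d\,K\,\chi),
\end{equation}
where $\chi$ is an upper bound on $\max_x\sum_y\langle s_xs_y\rangle$ at zero
field. Conditioning on $\eta$ produces another model of this kind. By the
Griffiths inequality, $\chi$ can be taken to be the susceptibility of the
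infinite lattice with the uniform coupling $K$, which is finite when $K$ is
less than the critical coupling $K_\mathrm{c}$ \cite{ABF}. So (\ref{ls}) holds
for all $K<K_\mathrm{c}$, with $\alpha$ depending only on $d$ and $K$. For a
chain, $K_\mathrm{c}$ is infinite, and the signs of the couplings can be
removed by redefining the spins. All chains with bounded couplings and fields
are therefore included.

Fix a site $x$, and let $r\geq2$ be its distance from $S$ in the maximum norm.
If $S$ is a boundary plane, $r$ is the depth of $x$. Let $\Lambda_k$ be the set
of sites within the distance $k$ of $x$, in the same norm. Let $\rho_k$ be the
probability of a configuration of $\Lambda_k$ at the time $t$, divided by its
equilibrium probability. The R\'enyi divergence
\begin{equation}
Z_k(t):=\ln\langle\rho_k^2\rangle
\end{equation}
measures how far $\Lambda_k$ is from equilibrium. The estimate (\ref{res})
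refers to the equilibrium norm, so it can be used in the driven state only at
the cost of a factor $\exp(Z_k/2)$. A priori, $Z_k$ could be as large as the
volume of $\Lambda_k$. It is now shown to be at most one, once $(r-k)$ is a
sufficiently large multiple of $\ln r$.

Let $k\leq r-2$. If $F$ depends only on the spins of $\Lambda_k$, neither $F$
nor $HF$ involves the spins of $S$. So $\rho_k$ is continuously differentiable
in $t$. For $y\in\Lambda_k$ and a configuration $\eta$ of $\Lambda_k$, put
\begin{equation}
\varepsilon_y(\eta):=\langle w_y|\eta\rangle_t-\langle w_y|\eta\rangle,\qquad
I(\eta):=\Big\langle\ln\frac{\rho_{k+1}}{\rho_k}\,\Big|\,\eta\Big\rangle_t.
\end{equation}
Configurations with $\rho_k=0$ carry no weight below, and are left out.
Equation (\ref{evol}) and detailed balance give
\begin{align}\label{dz}
\frac{\rd}{\rd t}\langle\rho_k^2\rangle
&=-2\sum_{y\in\Lambda_k}\langle w_y\,\delta_y\rho_k\rangle_t\nonumber\\
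&=-\sum_{y\in\Lambda_k}\langle w_y\,(\delta_y\rho_k)^2\rangle
-2\sum_{y\in\Lambda_k}\langle\rho_k\,\varepsilon_y\,\delta_y\rho_k\rangle\nonumber\\
&\leq-\frac{w}{2}\sum_{y\in\Lambda_k}\langle(\delta_y\rho_k)^2\rangle
+\frac{2}{w}\,\langle\rho_k^2\,|\varepsilon|^2\rangle,
\end{align}
where $|\varepsilon|^2:=\sum_y\varepsilon_y^2$. Denote by
$\langle G\rangle_*:=\langle\rho_k^2\,G\rangle/\langle\rho_k^2\rangle$ the
average with the weight $\rho_k^2$. By Jensen's inequality,
$\langle\ln\rho_k\rangle_*\geq-\ln\langle1/\rho_k\rangle_*=Z_k$. Hence
(\ref{ls}) with $\Lambda=V$ controls the first term of (\ref{dz}):
\begin{equation}\label{first}
\sum_{y\in\Lambda_k}\langle(\delta_y\rho_k)^2\rangle\geq
\alpha\,\langle\rho_k^2\rangle\,(2\,\langle\ln\rho_k\rangle_*-Z_k)
\geq\alpha\,\langle\rho_k^2\rangle\,Z_k.
\end{equation}

The second term is handled by Herbst's argument and the entropy inequality
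(see \cite{Led}). Fix $\eta$, and regard $f:=\sum_y\varepsilon_y(\eta)\,w_y$ as
a function of the spins outside $\Lambda_k$. It depends only on those in
$\Lambda_{k+1}$. A site outside $\Lambda_k$ has at most one neighbor $y$ inside
it, and flipping its spin changes $f$ by at most $2\,|\varepsilon_y|$. So
$\sum_{y'\notin\Lambda_k}\max(\delta_{y'}f)^2\leq8\,d\,|\varepsilon|^2$. Apply
(\ref{ls}), on the complement of $\Lambda_k$, to $F=\exp(u\,f/2)$ with $u>0$.
Using $(\ee^{X/2}-\ee^{Y/2})^2\leq(X-Y)^2\,(\ee^X+\ee^Y)/4$ and (\ref{w}), one
gets
\begin{equation}
\frac{\rd}{\rd u}\,\frac{\ln\langle\ee^{uf}|\eta\rangle}{u}
=\frac{\Ent(\ee^{uf}|\eta)}{u^2\,\langle\ee^{uf}|\eta\rangle}
\leq q\,|\varepsilon|^2,\qquad q:=\frac{4\,d}{\alpha\,w}.
\end{equation}
Integrating this from $u=0$ gives the second of the following inequalities,
the first being Jensen's:
\begin{equation}
u\,\langle f|\eta\rangle_t-I(\eta)\leq\ln\langle\ee^{uf}|\eta\rangle
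\leq u\,\langle f|\eta\rangle+q\,u^2\,|\varepsilon|^2.
\end{equation}
By construction,
$\langle f|\eta\rangle_t-\langle f|\eta\rangle=|\varepsilon|^2$. The choice
$u=1/(2q)$ thus results in
\begin{equation}\label{second}
|\varepsilon|^2\leq4\,q\,I(\eta).
\end{equation}
Two more applications of Jensen's inequality relate $I$ to the increment of
$Z_k$:
\begin{equation}\label{incr}
\exp(Z_{k+1}-Z_k)=\Big\langle\Big\langle\frac{\rho_{k+1}}{\rho_k}\,\Big|\,\eta
\Big\rangle_t\Big\rangle_*\geq\langle\ee^{I}\rangle_*\geq\exp\langle I\rangle_*.
\end{equation}
Dividing (\ref{dz}) by $\langle\rho_k^2\rangle$, and using (\ref{first}),
(\ref{second}) and (\ref{incr}), one arrives at
\begin{equation}\label{hier}
\frac{\rd Z_k}{\rd t}\leq-\frac{\alpha\,w}{2}\,Z_k+
\frac{8\,q}{w}\,(Z_{k+1}-Z_k),\qquad k\leq r-2.
\end{equation}
The coefficients do not depend on the size of $\Lambda_k$.

The function $Z_k$ is periodic, and its derivative vanishes at its maximum. So
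\begin{equation}
\max_tZ_k\leq\vartheta\,\max_tZ_{k+1},\qquad
\vartheta:=\Big(1+\frac{\alpha^2\,w^3}{64\,d}\Big)^{-1}<1.
\end{equation}
In equilibrium, each value of a spin has a probability of at least $w/2$, given
any set of other spins. Therefore
$Z_{r-1}\leq\ln\max\rho_{r-1}\leq(2r)^d\,\ln(2/w)$, whatever the drive is. Let
$D$ be the least nonnegative integer with $\vartheta^D\,(2r)^d\,\ln(2/w)\leq1$.
There is a constant $A$, depending only on $d$, $\alpha$ and $h$, such that
$D+3\leq A\ln r$ for all $r\geq2$. For $r\geq A\ln r$, one concludes that
\begin{equation}\label{warm}
\max_t\,\langle\rho_{n+2}^2\rangle\leq\ee,\qquad n:=r-D-3\geq r-A\,\ln r.
\end{equation}

\subsection{Hypercubic lattice with a strong periodic drive: the decay of
the harmonics}
Let $\omega$ be a positive integer multiple of $2\pi/P$, and define
\begin{equation}
\nu(F):=\frac{2}{P}\int_0^P\rd t\;\ee^{\ri\,\omega\,t}\,\langle F\rangle_t,
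\qquad\sigma_x:=\nu(s_x).
\end{equation}
The part of $\langle s_x\rangle_t$ with the frequency $\omega$ is
$\re(\sigma_x\,\ee^{-\ri\omega t})$. If $F$ does not depend on the spins in
$S$, integration by parts in (\ref{evol}) gives
\begin{equation}\label{mode}
\nu[(H-\ri\,\omega)\,F]=0.
\end{equation}
If $F$ depends only on the spins in $\Lambda_{n+2}$, then (\ref{warm}) and the
Cauchy--Schwarz inequality give
\begin{equation}\label{nu}
|\nu(F)|\leq2\,\sqrt{\ee}\;\|F\|.
\end{equation}

Put $\Lambda:=\Lambda_n$, and let $\partial\Lambda$ be the set of sites outside
$\Lambda$ which have a neighbor in $\Lambda$. It has at most
$2\,d\,(2r)^{d-1}$ elements. Consider the function
\begin{equation}\label{G}
G:=(H_\Lambda-\ri\,\omega)^{-1}\,s_x.
\end{equation}
The functions of the spins in $\Lambda\cup\partial\Lambda$ form an invariant
subspace of $H_\Lambda$, so $G$ is such a function. Hence
$(H-\ri\omega)\,G=s_x+2\sum_{y\in\partial\Lambda}Q_yG$. Each $Q_yG$ depends only
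on the spins in $\Lambda_{n+2}$. So (\ref{mode}) and (\ref{nu}) result in
\begin{equation}\label{bdry}
|\sigma_x|\leq4\,\sqrt{\ee}\sum_{y\in\partial\Lambda}\|Q_y\,G\|.
\end{equation}

A site $y\in\partial\Lambda$ has exactly one neighbor $y'$ in $\Lambda$. Acting
with $Q_y$ on $(H_\Lambda-\ri\omega)\,G=s_x$, and using (\ref{QQ}), one has
\begin{equation}
\Big(2\sum_{y''\in\Lambda}R_{yy''}-\ri\,\omega\Big)\,Q_y\,G
=-2\,C_{yy'}\,Q_{y'}\,G.
\end{equation}
The sum on the left-hand side is Hermitian. So with $g$ as in (\ref{g}),
\begin{equation}\label{step}
\|Q_y\,G\|\leq\frac{g}{\omega}\,\|Q_{y'}\,G\|.
\end{equation}
Now $Q_{y'}G$ is a component of
$\nabla_\Lambda G=(\cL_\Lambda-\ri\omega)^{-1}\nabla_\Lambda s_x$. Take for
$\phi$ the coordinate measured from $x$ in the direction pointing from $y'$ to
$y$. Then $\phi(x)=0$ and $\phi(y')=n$, so that (\ref{weight}), (\ref{res}) and
(\ref{opt}) give
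\begin{equation}\label{last}
\|Q_{y'}\,G\|\leq\frac{\ee}{g\,\kappa^2}\,(1+\kappa\,n)\,\ee^{-\kappa\,n}.
\end{equation}
Combining (\ref{bdry}), (\ref{step}) and (\ref{last}), and noting that
$8\,\ee^{3/2}<36$, one reaches the second main result. \emph{Under the
assumptions (\ref{w}) and (\ref{ls}), for any periodic drive on any set $S$,
every harmonic of $\langle s_x\rangle_t$ satisfies}
\begin{equation}\label{main2}
|\sigma_x|\leq\frac{36\,d}{\omega\,\kappa^2}\,(2\,r)^{d-1}\,(1+\kappa\,r)\,
\exp[-\kappa\,(r-A\,\ln r)],
\end{equation}
\emph{provided the distance $r$ of $x$ from $S$ is at least $2$ and at least
$A\ln r$.} Here $\kappa$ is again given by (\ref{kappa}), and $A$ does not depend
on the drive, the frequency or the size of the lattice. An infinite lattice,
such as a half space driven on its whole surface, is covered by taking for $V$
the cube of radius $r$ around $x$, and for $S$ its outer shell.

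So the penetration length is at most $1/\kappa$ for strong drives as well. The
constant $\alpha$, which deteriorates near the critical point, affects only the
power of $r$ in (\ref{main2}), and not the exponential rate. The rate is again
attained by the chain, for which (\ref{chain}) holds and
$|\sigma_j|=|\sigma_0|\,\ee^{-\kappa j}$ at any amplitude \cite{AAK}.

Unlike (\ref{main1}), the bound (\ref{main2}) cannot be made uniform in the
couplings. Take a chain with the sites $0$ to $r$, no fields, and
$K_{j,j+1}=(r-j)\,K$, and drive the site $0$. As $K\to\infty$, one has
$\tanh h_j\to s_{j-1}$, so that
$\sigma_r\to\sigma_0\,(1-\ri\omega/2)^{-r}$. For $\omega=r^{-1/2}$ this gives
$|\sigma_r|\geq\ee^{-1/8}\,|\sigma_0|$, whereas $\kappa\,r$ from (\ref{univ})
grows like $r^{3/4}$. Some dependence of $A$ on the model is therefore
necessary.

\section{Concluding remarks}
The evanescent wave of the driven chain was shown to be a general feature of
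the Glauber dynamics. For weak fields, its decay rate is at least the quantity
$\kappa$ of (\ref{kappa}), on any lattice, for any couplings and fields, and at
any temperature. The uniform chain realizes this rate exactly. The same method
gave a diffusive bound on transients, and the high frequency magnetization with
a uniform error. For periodic drives of arbitrary amplitude, the same rate was
obtained from a logarithmic Sobolev inequality, which holds for ferromagnets
throughout the high temperature phase and for chains in bounded fields.

The results bound the amplitude of the wave. They do not determine its phase
speed, or its exact decay rate on an isotropic lattice with $d\geq2$. Nor has
(\ref{main2}) been proved at or below the critical temperature, where
(\ref{ls}) is not available with a constant independent of the size. That
inequality was used only to obtain (\ref{warm}). Whether the rate $\kappa$
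survives a strong drive in the ordered phase is left open.

\end{document}
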